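\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathscr C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}_{\mathrm{Scl}}}
\DeclareMathOperator{\MA}{MA}
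\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[A Liouville Theorem for Singular Calabi-Yau Cones]{A Liouville Theorem for Singular Calabi-Yau Cones under a Quadratic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega_\CC=dd^cr^2)$ be a Calabi-Yau cone of dimension $m$ with arbitrary klt singularities. We prove that a plurisubharmonic solution of $(dd^cu)^m=\omega_\CC^m$ with $u\geq cr^2-C$ is, up to a pluriharmonic function, the pullback of $r^2$ by an automorphism commuting with scaling. Neither regularity of $u$ nor completeness of $dd^cu$ is assumed.

We deduce that a constant scalar curvature K\"ahler metric with volume form comparable to $\omega_\CC^m$ is such a pullback of $\omega_\CC$, provided that either the metric or its potential satisfies a lower bound. Klemmensen proved this for smooth links and uniformly equivalent metrics. The main tool is a pluripotential monotonicity formula of Bishop-Gromov type.
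\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
Liouville theorems classify the limits that arise in blow-up arguments for the complex Monge-Amp\`ere equation. The prototype, due to Riebesehl-Schulz \cite{RS}, says that a Ricci-flat K\"ahler metric on $\C^m$ which is uniformly equivalent to the Euclidean metric has constant coefficients. There are versions for cone angles along a divisor by Chen-Wang \cite{CW} and for products by Hein \cite{Hein}. Klemmensen \cite{Kl} treated simply connected Ricci-flat K\"ahler cones $(\CC,\omega_\CC)$ with smooth link. He showed that a constant scalar curvature K\"ahler (cscK) metric with
\begin{equation}\label{unif}
C^{-1}\omega_\CC\leq\omega\leq C\omega_\CC
\end{equation}
is the pullback of $\omega_\CC$ by an automorphism, and he derived a H\"older estimate at the apex from this. Benabida \cite{Ben} has since obtained a Liouville theorem for some asymptotically conical Calabi-Yau manifolds.

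Two hypotheses of \cite{Kl} limit its scope. The link must be smooth, whereas tangent cones of K\"ahler-Einstein limit spaces often have non-isolated singularities \cite{DS}. Moreover, \eqref{unif} is a bound on second derivatives, whereas pluripotential theory controls only potentials.

On $\C^m$ the second restriction has recently been lifted. After earlier work of Y.~Wang \cite{Wang}, Chu-Liu \cite{CL} answered a question of Sz\'ekelyhidi by showing that smooth solutions of $\det(u_{i\bar j})=1$ with two-sided quadratic growth are quadratic polynomials. Hu-Sheng \cite{HS} proved this for weak solutions under a quadratic lower bound alone. Their estimate compares $u$ with averages of its translates, and a general cone has no translations.

Here we remove both restrictions at once. The cone may have arbitrary klt singularities and an irregular Reeb field, and a lower bound on the potential can take the place of \eqref{unif}.

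\subsection{Structure of the Paper}
Let $X$ be a Calabi-Yau cone in the sense of Definition \ref{defcone}, with apex $o$, radius function $r$, and metric $\omega_\CC=dd^cr^2$ on $\CC=X_{\rm reg}\setminus\{o\}$. We write $\Aut(X)$ for the group of automorphisms commuting with scaling.

\begin{mtheorem}[Theorem \ref{thmcsck}]\label{A}
Let $\omega$ be a cscK metric on $\CC$ with $C^{-1}\omega_\CC^m\leq\omega^m\leq C\omega_\CC^m$. Suppose that, for some $c>0$, either
\[
\text{\rm(a)}\ \ \omega=dd^cu\text{ with }u\geq cr^2-C,\qquad\text{or}\qquad\text{\rm(b)}\ \ \omega\geq c\,\omega_\CC .
\]
Then $\omega=\Psi^*\omega_\CC$ for some $\Psi\in\Aut(X)$.
\end{mtheorem}

Given the volume bound, (b) is equivalent to \eqref{unif}. This case therefore extends the Liouville theorem of \cite{Kl} to singular cones. To our knowledge, case (a) is new even for smooth links. Both cases are reduced in Section \ref{secL} to a statement about weak solutions.

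\begin{mtheorem}[Theorem \ref{thmMA}]\label{B}
Let $u$ be a locally bounded plurisubharmonic function on $X$ with $(dd^cu)^m=\omega_\CC^m$. If $u\geq cr^2-C$ or $dd^cu\geq c\,\omega_\CC$ for some $c>0$, then $u-r^2\circ\Psi$ is pluriharmonic for some $\Psi\in\Aut(X)$.
\end{mtheorem}

For $X=\C^m$ this gives a different proof of the Liouville theorems of \cite{CL,HS} quoted above. Theorem \ref{B} becomes false if the exponent $2$ is replaced by any smaller number (Remark \ref{sharp}). We do not settle the intermediate growth $r^{2-o(1)}$; on $\C^m$, logarithmic losses are known to be allowed when paired with an upper bound \cite[Section 1.3]{HS}.

As in \cite{Kl}, we find a monotone quantity $\W$ and compare its values at $o$ and at $\infty$. The heat kernel entropy used there requires control of the metric, so we construct $\W$ from the potential. Sections \ref{secrobin} and \ref{secenv} study the largest psh function below $u$ with a logarithmic pole of order $\tau$ at $o$, and the energy of its constant term at the pole. These envelopes generate a geodesic ray $(u_t)$, as in the work of Ross-Witt Nystr\"om \cite{RWN,WN}. Section \ref{secray} proves that $(dd^cu_t)^m\leq e^{mt}\omega_\CC^m$, which plays the role of the Laplacian comparison theorem and rests on the method of Berman-Berndtsson \cite{BB}. Section \ref{secmono} deduces that $\W$ is nonincreasing, and constant only for cone metrics. Sections \ref{secapex} and \ref{secinf} show that $\W\leq0$ and $\W(\infty)=0$. Auxiliary estimates are proved in the appendices.

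\section{A Liouville Theorem for Singular Calabi-Yau Cones}\label{secL}

\begin{definition}\label{defcone}\
\begin{itemize}
\item Let $X\subset\C^N$ be a normal affine variety of dimension $m\geq2$ with klt singularities. Assume that $X$ is invariant under a flow $\Phi_t(z)=(e^{a_1t}z_1,\dots,e^{a_Nt}z_N)$, $t\in\C$, with all $a_i>0$. Put $o=0$ and $\CC=X_{\rm reg}\setminus\{o\}$.
\item Let $r\geq 0$ be continuous on $X$ and vanish only at $o$, with $r^2\circ\Phi_t=e^{\re t}r^2$. We call $(X,r)$ a \emph{Calabi-Yau cone} if $\omega_\CC=dd^cr^2$ is a K\"ahler metric on $\CC$ and $dV:=\omega_\CC^m$ equals $|\Omega|^{2/l}$ for an algebraic trivialization $\Omega$ of some multiple $lK_X$.
\item $\Aut(X)$ is the group of biholomorphisms of $X$ commuting with every $\Phi_t$.
\end{itemize}
\end{definition}

Examples are the completions of Ricci-flat K\"ahler cones with smooth link \cite{vC}, products of these, and the tangent cones of \cite{DS}.

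\begin{theorem}\label{thmcsck}
Let $\omega$ be a cscK metric on $\CC$ with $C^{-1}dV\leq\omega^m\leq C\,dV$. If {\rm(a)} $\omega=dd^cu$ with $u\geq cr^2-C$, or {\rm(b)} $\omega\geq c\,\omega_\CC$, then $\omega=\Psi^*\omega_\CC$ for some $\Psi\in\Aut(X)$.
\end{theorem}

\begin{theorem}\label{thmMA}
Let $u$ be locally bounded and psh on $X$ with $(dd^cu)^m=dV$. If {\rm(a)} $u\geq cr^2-C$, or {\rm(b)} $dd^cu\geq c\,\omega_\CC$, then $u-r^2\circ\Psi$ is pluriharmonic for some $\Psi\in\Aut(X)$.
\end{theorem}

\begin{notation}\
\begin{itemize}
\item The constants $c\in(0,1]$ and $C$ may change from line to line.
\item We write $B_R=\{r<R\}$, $|A|=\int_AdV$, $\MA(u)=(dd^cu)^m$, $\varrho=\log r^2$ and $d\tau^m=m\tau^{m-1}d\tau$.
\item $dd^c$ is the positive multiple of $i\partial\bar\partial$ for which $|B_1|=1$. Thus $|\{r^2<\tau\}|=\tau^m$, and the psh function $\varrho$ satisfies $\MA(\varrho)=\delta_o$.
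\item A \emph{subgeodesic} is a family $(v_t)$ such that $v_{\re\zeta}(x)$ is psh in $(\zeta,x)$. The \emph{segment} from $v_0$ to $v_S$ is the largest subgeodesic on $(0,S)$ with $v_t\leq(1-t/S)v_0+(t/S)v_S$.
\end{itemize}
\end{notation}

We use Bedford-Taylor theory freely, in particular the comparison principle and the continuity of $\MA$ under bounded convergence in capacity. It applies to $X$ by passing to a resolution; see \cite{BT82,Dem85,GZ}. By normality, psh functions on $\CC$ extend uniquely to $X$. Two further standard facts are needed \cite{GZ,GLZ}. Both concern regions where the functions are locally bounded.
\begin{enumerate}
\item[(P1)] If $\phi\leq v$ are psh, then $\MA(\phi)\leq\MA(v)$ on $\{\phi=v\}$.
\item[(P2)] The Monge-Amp\`ere measure of an envelope of psh functions below a quasi-continuous obstacle is carried by the contact set. This is local, so it allows additional constraints at $o$ or at infinity.
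\end{enumerate}

\begin{remark}\label{sharp}
Let $Q=\{\sum_{i=0}^ny_i^2=0\}$, $n\geq2$, with its Calabi-Yau potential $r_Q^2=|y|^{2(n-1)/n}$. On $X=\C\times Q$ the function $u=|z+y_1|^2+r_Q^2$ solves $\MA(u)=dV$ and satisfies $u\geq cr^{2-2/n}-C$, but $dd^cu$ is not homogeneous. Hence no exponent below $2$ works for all cones. The scalar-flat Burns metric $dd^c(|z|^2+\log|z|^2)$ on $\C^2/\pm1$ shows that Theorem \ref{thmcsck}(b) fails without the upper volume bound.
\end{remark}

\subsection{From One-Sided to Two-Sided Bounds}

\begin{definition}
A psh function $u$ on $X$ is \emph{controlled} if it is of one of the following types:
\begin{enumerate}
\item[(I)] $cr^2-C\leq u\leq C(1+r^2)$;
\item[(II)] $c\,\omega_\CC\leq dd^cu\leq C\omega_\CC$ and $|u|\leq C(1+r^2)^2$.
\end{enumerate}
A \emph{controlled solution} is a controlled function with $\MA(u)=dV$.
\end{definition}

\begin{lemma}\label{control}
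Let $u$ be locally bounded and psh with $\MA(u)\leq C\,dV$. If $u\geq cr^2-C$, then $u$ is of type {\rm(I)}. If $dd^cu\geq c\,\omega_\CC$, then $u$ is of type {\rm(II)} after adding a pluriharmonic function.
\end{lemma}

\begin{proof}
The first statement is Proposition \ref{upper}. For the second, $c^{m-1}dd^cu\wedge\omega_\CC^{m-1}\leq\MA(u)$ bounds the trace of $dd^cu$. Hence $dd^cu\leq C\omega_\CC$, and Lemma \ref{ddbar} applies.
\end{proof}

\subsection{From Constant Scalar Curvature to Constant Volume Ratio}

\begin{prop}\label{Fconst}
Under the hypotheses of Theorem \ref{thmcsck}, the function $F=\log(\omega^m/dV)$ is constant.
\end{prop}

\begin{proof}
Put $b=u$ in case (a) and $b=r^2$ in case (b), and write $\Delta=\tr_\omega dd^c$. In both cases $\Delta b\leq C$ and $cr^2-C\leq b\leq C(1+r^2)$, by Lemma \ref{control}. The bounded function $F$ satisfies $\Delta F=s$ for a constant $s$. Let $\chi=\log\sum|f_i|^2$, where the polynomials $f_i$ cut out $X\setminus\CC$. For $\eps>0$ the function $\pm F-\eps b+\chi$ attains its maximum on $\CC$, and there $\pm s\leq C\eps$. Thus $s=0$.

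Suppose that $F$ is not constant. Then $v=F-\inf F$ and $v'=\sup F-F$ are positive and harmonic. Set $v_j=v\circ\Phi_j$, $\omega_j=e^{-j}\Phi_j^*\omega$ and $b_j=e^{-j}b\circ\Phi_j$. These satisfy the same hypotheses with the same constants. The measures $\omega_j^k\wedge\omega_\CC^{m-k}$ have locally bounded mass, uniformly in $j$; in case (a) this is the Chern-Levine-Nirenberg inequality. For $\eta\in C_c^\infty(\CC)$, testing the equation for $v_j$ with $\eta^2/v_j$ gives
\[
\int\eta^2d\log v_j\wedge d^c\log v_j\wedge\omega_j^{m-1}\leq4\int d\eta\wedge d^c\eta\wedge\omega_j^{m-1}\leq C_\eta .
\]
Since $|df|^2_{\omega_\CC}\leq|df|^2_{\omega_j}\tr_{\omega_\CC}\omega_j$, Cauchy-Schwarz bounds $d\log v_j$ in $L^1_{\rm loc}(\CC)$. The manifold $\CC$ is connected. By the Poincar\'e inequality, along a subsequence either $\log v_j$ is bounded in $L^1_{\rm loc}(\CC)$ or $v_j\to0$ locally in measure. The same holds for $v'$. As $v+v'$ is a positive constant, we may assume that the first alternative holds for $v$. Then for each $R$ we have $|\{v_j<\eps\}\cap B_R|\to0$ as $\eps\to0$, uniformly in $j$.

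Choose $K\geq2+\sup_j\sup_{B_1}b_j$ and put $f=K-b_j-v_j/\eps$. Then $\tr_{\omega_j}dd^cf\geq-C$, and $\{f>0\}\subset B_R\cap\{v_j<C\eps\}$ for a fixed $R$. Lemma \ref{barrier}(ii) gives $f\leq1$ for a small $\eps$ independent of $j$. So $v_j\geq\eps$ on $B_1$ for infinitely many $j$, contradicting $\inf v=0$.
\end{proof}

Theorem \ref{thmcsck} now follows from Theorem \ref{thmMA}, applied to a constant multiple of $\omega$. In case (b), Lemma \ref{ddbar} supplies the potential, and the constant is absorbed by a dilation $\Phi_t$. By Lemma \ref{control}, it remains to prove Theorem \ref{thmMA} for controlled solutions.

\section{A Monotonicity Formula for the Complex Monge-Amp\`ere Equation}

\subsection{The Robin Energy at $o$}\label{secrobin}
We need a version at the apex of the Bedford-Taylor calculus of Robin functions \cite{BT88}. For an irregular cone there is no exceptional divisor to restrict to, so we argue directly.

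For $\tau\geq0$, let $\G_\tau$ be the set of psh functions $\psi$ on $X$ that are locally bounded on $X\setminus\{o\}$, with $\psi-\tau\varrho$ bounded near $o$. Let $\D_\tau=\bigcup_{s\geq 0}(\G_{\tau+s}-\G_s)$. A \emph{product} is a wedge product of currents $dd^c\psi_i$ with $\psi_i\in\G_{\tau_i}$. A product of $m$ factors has mass $\prod\tau_i$ at $o$ \cite[Chapter III]{Dem}. We write $\int^*$ for integrals over $X\setminus\{o\}$.

Put $g_t=\min(\varrho+t,0)\in\D_1$. For a product $T$ of $m-1$ factors we have, on $X\setminus\{o\}$,
\begin{equation}\label{demailly}
dd^cg_t\wedge T=\one_{\{\varrho<-t\}}dd^c\varrho\wedge T-\mathfrak m^T_t .
\end{equation}
Here $\mathfrak m_t^T$ is Demailly's positive measure on $\{\varrho=-t\}$. Its mass is $\int_{\{\varrho<-t\}}dd^c\varrho\wedge T$, which decreases to $\prod\tau_i$ as $t\to\infty$.

\begin{lemma}\label{green}
For $f\in\D_0$ the limit $\pair{f,T}=\lim_{t\to\infty}\int f\,d\mathfrak m_t^T$ exists. For every $g\in\D_\tau$ with compact support,
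\begin{equation}\label{eqgreen}
\int^*(g\,dd^cf-f\,dd^cg)\wedge T=\tau\pair{f,T}.
\end{equation}
Extend the pairing linearly in $T$. If $k\in\D_0$ and $T'$ is a product of $m-2$ factors, then
\begin{equation}\label{sym}
\pair{f,dd^ck\wedge T'}=\pair{k,dd^cf\wedge T'},\qquad\pair{f,dd^cf\wedge T'}\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
The cutoffs $\chi_t=\min(1,\max(0,2+\varrho/t))$ vanish near $o$ and satisfy
\[
\int d\chi_t\wedge d^c\chi_t\wedge T=t^{-2}\int_t^{2t}\mathfrak m_s^T(X)\,ds\longrightarrow0 .
\]
Since $f$ is bounded and $dd^cf\wedge T$ has finite mass near $o$, the Caccioppoli inequality shows that $df\wedge d^cf\wedge T$ has finite mass there. Inserting $\chi_t$ and using Cauchy-Schwarz, we obtain
\begin{equation}\label{ibp}
\int^*f\,dd^ck\wedge T=-\int^*df\wedge d^ck\wedge T
\end{equation}
whenever $T$ is a difference of products and one of $f,k,T$ has compact support. This proves \eqref{eqgreen} for $\tau=0$, the right side being read as $0$.

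Apply this case to $g=g_0-g_t$. By \eqref{demailly}, $\int^*(g_0-g_t)\,dd^cf\wedge T$ is bounded as $t\to\infty$. Hence $\int^*(g_0-g_t)\,dd^c\psi_1\wedge\dots\wedge dd^c\psi_m$ changes by a bounded amount when one $\psi_i$ is replaced by $\tau_i\varrho$. It vanishes once all are replaced. So $\varrho$ is integrable on $B_1\setminus\{o\}$ against every product of $m$ factors, and the left side of \eqref{eqgreen} is defined. By the case $\tau=0$, it equals $\tau$ times its value for $g=g_t$, for any $t$. Letting $t\to\infty$ and using \eqref{demailly} gives both the existence of the limit and \eqref{eqgreen}.

Finally, \eqref{demailly} and \eqref{ibp} give $\pair{f,dd^ck\wedge T'}=\lim_t\int^*df\wedge d^ck\wedge dd^cg_t\wedge T'$, which is symmetric. For $k=f$ the integral is at most $\int^*_{\{\varrho\leq-t\}}df\wedge d^cf\wedge dd^c\varrho\wedge T'$, and this tends to $0$.
\end{proof}

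The \emph{Robin energy} of $\psi\in\G_1$ is
\[
\E(\psi)=\frac1m\sum_{j=0}^{m-1}\pair{\psi-\varrho,(dd^c\psi)^j\wedge(dd^c\varrho)^{m-1-j}} .
\]
It depends only on the germ of $\psi$ at $o$. By \eqref{sym}, its derivative at $\psi$ in the direction $f$ is $\pair{f,(dd^c\psi)^{m-1}}$, and its second derivative is nonpositive. Thus $\E$ is nondecreasing and concave, and
\begin{equation}\label{concave}
\E(\psi')-\E(\psi)\leq\pair{\psi'-\psi,(dd^c\psi)^{m-1}} .
\end{equation}
For real $t$ we also have $\E(\psi+t)=\E(\psi\circ\Phi_t)=\E(\psi)+t$.

Call a psh function $\rho$ \emph{homogeneous} if $\rho-\varrho$ is bounded on $X\setminus\{o\}$. Then $t\mapsto(\rho-\varrho)(\Phi_tx)$ is bounded and subharmonic on $\C$, so that $\rho\circ\Phi_t=\rho+\re t$. For such $\rho$, the number $\E(\rho)$ is the usual normalized Monge-Amp\`ere energy of the transverse potential $\rho-\varrho$.

We quote the following result. It says that Calabi-Yau cone potentials minimize the Ding functional and are unique up to automorphisms. It is due to Donaldson-Sun \cite[Section 4, in particular Proposition 4.8]{DS} and is based on Berndtsson's convexity theorem \cite{Be}. See also \cite{LWX}, and \cite{Ng} for the smoothness of bounded solutions on $\CC$.

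\begin{theorem}\label{ding}
Let $\rho$ be homogeneous. Then $|\{\rho<0\}|\leq e^{-m\E(\rho)}$. If $\MA(e^\rho)=dV$, then equality holds and $e^\rho=r^2\circ\Psi$ for some $\Psi\in\Aut(X)$.
\end{theorem}

\subsection{Envelopes with a Pole at $o$}\label{secenv}
A locally bounded psh function $u$ is \emph{admissible} if $u\geq cr^2+w$ for some locally bounded psh $w$. It is \emph{coercive} if $w$ can be taken constant. For admissible $u$ and $\tau\geq0$, put
\[
\psi_\tau=\psi_\tau[u]=\sup\{\psi\text{ psh on }X:\ \psi\leq u,\ \psi\leq\tau\varrho+O(1)\text{ near }o\}.
\]
By the maximum principle along the orbits of $\Phi$, every competitor satisfies
\begin{equation}\label{schwarz}
\psi\leq\sup_{\{r\leq R\}}u+\tau\log(r^2/R^2)\quad\text{on }B_R .
\end{equation}
So the regularized supremum is a competitor, and $\psi_\tau$ is psh. The same bound shows that $\psi_\tau[r^2]$ equals $\tau\varrho+\tau-\tau\log\tau$ on $\{r^2\leq\tau\}$ and $r^2$ elsewhere. Since
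\begin{equation}\label{lowerenv}
\psi_\tau[u]\geq w+\psi_\tau[cr^2],
\end{equation}
we have $\psi_\tau\in\G_\tau$. We call $u$ \emph{tame} if each set $\{\psi_\tau<u\}$ is bounded. If $dd^cu\geq c\,\omega_\CC$, then \eqref{lowerenv} with $w=u-cr^2$ gives $\{\psi_\tau<u\}\subset\{cr^2<\tau\}$, so $u$ is tame.

For $\tau>0$ define
\[
\hat\psi_\tau=\psi_\tau/\tau,\qquad E_u(\tau)=\tau\,\E(\hat\psi_\tau).
\]
Both $\psi_\tau[u]$ and $E_u(\tau)$ are nondecreasing in $u$. Both are concave and homogeneous of degree one in the pair $(u,\tau)$. By \eqref{schwarz} and \eqref{lowerenv},
\begin{equation}\label{Ebounds}
\inf_{B_1}w+\tau\log c+\tau-\tau\log\tau\leq E_u(\tau)\leq\sup_{\{r\leq1\}}u .
\end{equation}
We also record that
\begin{equation}\label{perturb}
0\leq E_{u+\eps r^2}-E_u\leq C\eps\quad\text{on }(0,\sigma],
\end{equation}
where $C$ depends only on $\sigma$ and the constants in \eqref{Ebounds}. Indeed, with $\eps'=\eps/c$ we have $u+\eps r^2+\eps'w\leq(1+\eps')u$, and concavity gives $E_{(1+\eps')u}(\tau)-E_u(\tau)\leq\eps'(2E_u(\tau)-E_u(2\tau))$.

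Next, put
\[
\nu_\tau=\nu_\tau[u]=\MA(u)-\one_{X\setminus\{o\}}\MA(\psi_\tau).
\]
By (P1) and (P2), $\nu_\tau$ increases with $\tau$ and
\begin{equation}\label{nubounds}
\one_{\{\psi_\tau<u\}}\MA(u)\leq\nu_\tau\leq\MA(u).
\end{equation}
In particular, for $\tau<\tau'$ the measure $\nu_{\tau'}-\nu_\tau$ is carried by $\{\psi_\tau=u\}$. The next proposition uses no equation for $u$.

\begin{prop}\label{super}
Let $u$ be tame or coercive, let $E=E_u$, and let $0\leq a<\sigma$. Let $v$ be admissible, with $v\leq u$ unless $u$ is tame. Then $\nu_\sigma(X)=\sigma^m$, and
\begin{align}
\int(u-v)\,d\nu_\sigma&\leq\int_0^\sigma(E-E_v)\,d\tau^m,\label{S1}\\
\int u\,d\nu_\sigma&\leq\int_0^\sigma(E-\tau E')\,d\tau^m,\label{S2}\\
\int(u-\psi_\sigma)\,d(\nu_\sigma-\nu_a)&\leq\int_a^\sigma\big(E(\tau)+(\sigma-\tau)E'(\tau)-E(\sigma)\big)\,d\tau^m.\label{S3}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: finite differences.} Let $u$ be tame. Then $\nu_\tau(X)=\MA(\psi_\tau)(\{o\})=\tau^m$ by Stokes' theorem. Fix $\psi\in\G_1$ and $0<\alpha<\beta$. For $\alpha\leq\tau<\tau'\leq\beta$, put $\delta=\tau'-\tau$ and $g=\psi_{\tau'}-\psi_\tau\leq0$. The constants below are independent of $\tau$ and $\tau'$. By concavity,
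\[
\psi_{\beta+1}-\psi_\beta\leq g/\delta\leq(\psi_\alpha-u)/\alpha .
\]
So $g=\delta(g_0+k)$, where $k\in\D_0$ has compact support and $|k|\leq C$. It also follows that
\begin{equation}\label{lip}
|\hat\psi_{\tau'}-\hat\psi_\tau|\leq C_R\,\delta\quad\text{on }B_R\setminus\{o\},
\end{equation}
and this estimate does not require tameness.

Let $T_j=(dd^c\psi_\tau)^j\wedge(dd^c\psi_{\tau'})^{m-1-j}$, $T=\sum_{j=0}^{m-1}T_j$ and $f=\psi-\hat\psi_{\tau'}$. Away from $o$ we have $dd^cg\wedge T=\nu_\tau-\nu_{\tau'}$. Thus \eqref{eqgreen} gives
\begin{equation}\label{step1}
\int f\,d(\nu_{\tau'}-\nu_\tau)=\delta\pair{f,T}+\int^*(-g)\,dd^cf\wedge T\geq\delta\pair{f,T}-\frac1{\tau'}\sum_{j=0}^{m-1}K_j,
\end{equation}
where $K_j=\int^*(-g)\,dd^c\psi_{\tau'}\wedge T_j$. By (P2), $K_0=0$. Moreover $K_{j+1}-K_j=\int^*g\,dd^cg\wedge T_j$, which by \eqref{eqgreen} equals
\[
\delta^2\Big(\int^*(g_0\,dd^cg_0+k\,dd^ck+2k\,dd^cg_0)\wedge T_j+\pair{k,T_j}\Big).
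\]
The first two terms are nonpositive, by \eqref{demailly} and \eqref{ibp}. The last two are bounded, because $dd^cg_0\wedge T_j$ has bounded total variation by the Chern-Levine-Nirenberg inequality. Hence $K_j\leq C\delta^2$.

By \eqref{sym} and \eqref{lip}, replacing a factor $dd^c\hat\psi_\tau$ by $dd^c\hat\psi_{\tau'}$ changes the pairing with $f$ by $O(\delta)$. Together with \eqref{concave} this yields
\[
\pair{f,T}\geq m\tau^{m-1}\pair{f,(dd^c\hat\psi_{\tau'})^{m-1}}-C\delta\geq m\tau^{m-1}\big(\E(\psi)-E(\tau)/\tau\big)-C\delta .
\]
On the carrier of $\nu_{\tau'}-\nu_\tau$ we have $f=\psi-u/\tau+O(\delta)$. So \eqref{step1} becomes
\begin{equation}\label{finite}
\int(\tau\psi-u)\,d(\nu_{\tau'}-\nu_\tau)\geq(\tau'^m-\tau^m)\big(\tau\E(\psi)-E(\tau)\big)-C\delta^2 .
\end{equation}

\emph{Step 2: differentiation.} The family $\nu_\tau$ is increasing with mass $\tau^m$. It therefore disintegrates as $\nu_\sigma=\int_0^\sigma\mu_\tau\,d\tau^m$, with compactly supported probability measures $\mu_\tau$. Apply \eqref{finite} to $\psi=\hat\psi_s[v]$ for rational $s$, use Lebesgue's differentiation theorem, and extend to real $s$ by \eqref{lip}. For almost every $\tau$ and all $s>0$ we get
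\begin{equation}\label{infinitesimal}
\tfrac\tau sE_v(s)-E(\tau)\leq\int\big(\tfrac\tau s\psi_s[v]-u\big)\,d\mu_\tau .
\end{equation}
Taking $s=\tau$ and integrating gives \eqref{S1}. Now take $v=u$. Since $\psi_s\leq u$, the function $s\mapsto\frac\tau sE(s)-(\frac\tau s-1)\int u\,d\mu_\tau$ has a maximum at $s=\tau$. Hence $\int u\,d\mu_\tau=E(\tau)-\tau E'(\tau)$ for almost every $\tau$, which gives \eqref{S2}. Substituting this into \eqref{infinitesimal} with $s=\sigma$ gives
\[
\int(u-\psi_\sigma)\,d\mu_\tau\leq E(\tau)+(\sigma-\tau)E'(\tau)-E(\sigma),
\]
and \eqref{S3} follows.

\emph{Step 3: the coercive case.} Apply the above to the tame functions $u^\eps=u+\eps r^2$. As $\eps\downarrow0$ the envelopes $\psi_\tau[u^\eps]$ decrease to $\psi_\tau$. Hence $\nu_\tau[u^\eps]\to\nu_\tau$ when tested against bounded quasi-continuous functions with compact support. The right sides of \eqref{S1}--\eqref{S3} converge, by \eqref{perturb} and an integration by parts. Coercivity and \eqref{S2} bound $\int r^2d\nu_\sigma[u^\eps]$, so no mass is lost at infinity. All three integrands on the left are bounded below, so the inequalities pass to the limit by Fatou's lemma.
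\end{proof}

\subsection{Volume Comparison along the Geodesic Ray}\label{secray}
For admissible $u$ and $t\geq0$ define
\[
u_t=\sup_{\tau\geq0}(\psi_\tau+t\tau).
\]
This is convex and nondecreasing in $t$, with $u_0=u$. For $u=r^2$ it equals $e^tr^2$. A subgeodesic $(U_t)_{t>0}$ is a \emph{ray below $u$} if $\limsup_{t\to0}U_t\leq u$ and $U_t(x)$ is bounded above on $\{e^tr^2(x)<1\}$.

\begin{lemma}\label{ray}
The family $(u_t)$ is the largest ray below $u$, and $\psi_\tau=\inf_{t\geq0}(u_t-t\tau)$. Moreover $E_{u_t}(\tau)=E_u(\tau)+t\tau$. If $u$ is tame or coercive, then so is $u_t$.
\end{lemma}

\begin{proof}
By \eqref{schwarz}, $u_t$ is locally bounded, and it is bounded above on $\{e^tr^2<1\}$. By convexity, $u_t\leq u+Ct$ locally for $t\leq1$. So the upper regularization of $u_t(x)$ in $(t,x)$ is a ray below $u$.

Let $U$ be any ray below $u$. By Kiselman's minimum principle \cite{Ki}, $\inf_t(U_t-t\tau)$ is psh or $-\infty$. It is at most $u$ for all real $\tau$. For $\tau\geq0$, taking $t=-\varrho-1$ shows that it is a competitor for $\psi_\tau$. Legendre duality now gives $U_t\leq u_t$. This proves the first two assertions.

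The family $(u_{t+s})_s$ is a ray below $u_t$, so $(u_t)_s\geq u_{t+s}$. We may therefore glue $(u_s)_{s\leq t}$ to the ray of $u_t$. The result is a ray below $u$, whence $(u_t)_s=u_{t+s}$. Consequently
\[
\psi_\tau[u_t]=t\tau+\inf_{s\geq t}(u_s-s\tau).
\]
Near $o$ we have $\psi_\tau<u-t\tau$, so the right side equals $t\tau+\psi_\tau$ there. This gives the formula for $E_{u_t}$. By convexity in $s$ we also get $\{\psi_\tau[u_t]<u_t\}\subset\{\psi_\tau<u\}$, so tameness is inherited. Coercivity is inherited because $u_t\geq u$.
\end{proof}

From now on $u$ is a controlled solution. In type (I) we take $w$ constant, and in type (II) we take $w=u-cr^2$. In either case there are $A>0$ and a locally bounded psh $w'$ with $u+w'\leq Ar^2$. By the maximality in Lemma \ref{ray},
\begin{equation}\label{raybounds}
ce^tr^2+w\leq u_t\leq Ae^tr^2-w' .
\end{equation}

\begin{prop}\label{comparison}
A controlled solution satisfies $\MA(u_t)\leq e^{mt}dV$ for all $t\geq0$.
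\end{prop}

\begin{proof}
Fix $S>0$, and let $(u^S_t)$ be the segment from $u$ to $ce^Sr^2+w$. We first show that
\begin{equation}\label{segbound}
\MA(u^S_t)\leq e^{mt}dV .
\end{equation}
In type (I) put $q=0$ and $\lambda=0$. In type (II) put $q=(r^2-R^2)_+^3$ for large $R$. Then $dd^cq\leq Cr^4\one_{\{r>R\}}dd^cu$, and we put
\[
\lambda=\sup_{r\geq R}\frac{m\log(1+Cr^4)}{cr^2},
\]
which tends to $0$ as $R\to\infty$. In both cases the functions $v_0=u+q$ and $v_S=ce^Sr^2+w+q$ satisfy
\[
\MA(v_t)\leq e^{mt+\lambda cr^2}dV,\qquad v_t-(w+q)\geq cr^2\qquad(t=0,S).
\]
Let $\ell$ be as in Appendix \ref{appA}, and let $P_nv$ be the largest psh function below $v$ that is at most $n\ell+O(1)$. Put $\Theta_n=P_n(w+q)$. The functions $P_nv_0$, $P_nv_S$ and $\Theta_n$ differ from $n\ell$ by bounded amounts. For $t=0,S$, (P1) and (P2) show that $\MA(P_nv_t)$ is at most $\MA(v_t)$ and is carried by the bounded set $\{P_nv_t=v_t\}$. On this set $P_nv_t-\Theta_n\geq cr^2$. By Proposition \ref{density}, the segment $(v^n_t)$ from $P_nv_0$ to $P_nv_S$ satisfies
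\[
\MA(v_t^n)\leq e^{mt+\lambda(v_t^n-\Theta_n)}dV .
\]
By Lemma \ref{approx} with $p=1$ or $p=3$, as $n\to\infty$ the segments $v^n_t$ converge locally uniformly to the segment from $v_0$ to $v_S$, and $\Theta_n\to w+q$. In type (I) this proves \eqref{segbound}. In type (II) we also let $R\to\infty$, so that the segments decrease to $u_t^S$.

It remains to let $S\to\infty$. By \eqref{raybounds}, $\max(u^S_t,u_t)$, extended by $u_t$ for $t\geq S$, is a ray below $u$. So $cr^2+w\leq u_t^S\leq u_t$. For fixed $\tau$ and large $S$ we have
\[
\psi_\tau+S\tau\leq ce^Sr^2+w+C_\tau .
\]
On $B_1$ this follows from \eqref{schwarz}, and outside $B_1$ from $u\leq w+C(1+r^2)$. Hence $u_t^S\geq\psi_\tau+t\tau-C_\tau t/S$. It follows that $u_t^S\to u_t$ in capacity, and \eqref{segbound} passes to the limit.
\end{proof}

\subsection{Monotonicity and the Case of Equality}\label{secmono}
Add a constant to $u$ so that $E_u(0+)=0$. Define
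\[
\gamma(\tau)=E_u(\tau)-\tau+\tau\log\tau,\qquad
\W(\sigma)=\frac{m(m+1)}{\sigma^{m+1}}\int_0^\sigma(\sigma-\tau)\tau^{m-2}\gamma(\tau)\,d\tau .
\]
Thus $\W(\sigma)$ is a weighted average of $\gamma(\tau)/\tau$ over $(0,\sigma)$, and it vanishes for $u=r^2$.

\begin{theorem}\label{mono}
For a controlled solution, $\sigma\W(\sigma)$ is concave and $\W$ is nonincreasing. If $\W$ is constant, then $\W\equiv0$ and $u-r^2\circ\Psi$ is pluriharmonic for some $\Psi\in\Aut(X)$.
\end{theorem}

\begin{proof}
\emph{Monotonicity.} Let $\dot u_t$ be the left derivative in $t$. Apply \eqref{S1} to $u_t$ and $v=u_s$ with $s<t$, divide by $t-s$, and let $s\uparrow t$. By Lemma \ref{ray} we get $\int\dot u_t\,d\nu_\sigma[u_t]\leq\frac m{m+1}\sigma^{m+1}$. Since $\nu_\sigma[u_t]$ has mass $\sigma^m$, \eqref{nubounds} and Proposition \ref{comparison} give
\begin{equation}\label{chain}
\frac{\sigma^{m+1}}{m+1}\leq\int(\sigma-\dot u_t)_+\MA(u_t)\leq e^{mt}\int(\sigma-\dot u_t)_+\,dV .
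\end{equation}
By Lemma \ref{ray} again,
\begin{equation}\label{legendre}
u-\psi_\sigma=\int_0^\infty(\sigma-\dot u_t)_+\,dt .
\end{equation}
Multiply \eqref{chain} by $e^{-mt}$ and integrate in $t$. As $\MA(u)=dV$, we obtain
\[
\int(u-\psi_\sigma)\,d\nu_\sigma=\int(u-\psi_\sigma)\,dV\geq\frac{\sigma^{m+1}}{m(m+1)} .
\]
The last number is the right side of \eqref{S3} for $a=0$ and $E=\tau-\tau\log\tau$. Therefore \eqref{S3} gives
\[
D(\sigma):=\int_0^\sigma\big(\gamma(\tau)+(\sigma-\tau)\gamma'(\tau)-\gamma(\sigma)\big)\,d\tau^m\geq0 .
\]
Put $I_k=\int_0^\sigma\tau^k\gamma\,d\tau$. Integration by parts shows that $D=m(m+1)I_{m-1}-m(m-1)\sigma I_{m-2}-\sigma^m\gamma$. Differentiating $\sigma\W=m(m+1)(\sigma^{1-m}I_{m-2}-\sigma^{-m}I_{m-1})$ twice, we find
\[
(\sigma\W)''=-m(m+1)\sigma^{-m-2}D\leq0 .
\]
Since $\sigma\W\to0$ as $\sigma\to0$, the function $\W$ is nonincreasing.

\emph{Equality.} Suppose that $\W\equiv\W_0$. Differentiating $\sigma^{m+1}\W$ twice gives $\gamma=\W_0\tau$, so $D\equiv0$. For each $\sigma$, equality must then hold throughout \eqref{chain} for almost every $t$. The second equality gives
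\begin{equation}\label{volequal}
\MA(u_t)=e^{mt}dV\quad\text{for almost every }t.
\end{equation}
The equality of the outer terms extends to all $t>0$ by monotonicity. Differentiating it in $\sigma$ gives $|\{\dot u_t<s\}|=e^{-mt}s^m$. Let $h=\lim_{t\to0}\dot u_t$. The set $\{h<a\}=\{\psi_a<u\}$ has volume $a^m$, so $\nu_a=\one_{\{h<a\}}dV$ by \eqref{nubounds}. Using \eqref{legendre}, we can now write \eqref{S3} as
\begin{align*}
\int_0^\infty\!\!\int_0^\sigma\big|\{\dot u_t<s\}\setminus\{h<a\}\big|\,ds\,dt
&\leq\int_a^\sigma\Big(\sigma\log\frac\sigma\tau+\tau-\sigma\Big)d\tau^m\\
&=\int_0^\infty\!\!\int_0^\sigma(e^{-mt}s^m-a^m)_+\,ds\,dt .
\end{align*}
The first integrand is pointwise at least the last one. So they agree almost everywhere, and then everywhere by monotonicity. Taking $s=e^ta$ shows that $\{\dot u_t<e^ta\}$ and $\{h<a\}$ differ by a null set. Hence $\dot u_t=e^th$ and
\[
u_t=u+(e^t-1)h\quad\text{almost everywhere.}
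\]

Thus $e^{-s}u_{t+s}\to e^th$ in $L^1_{\rm loc}$ as $s\to\infty$. After changing $h$ on a null set, $e^{\re\zeta}h(x)$ is psh on $\C\times X$, which means that $\log h$ is psh. By \eqref{raybounds} we have $cr^2\leq h\leq Ar^2$, so $\log h$ is homogeneous. Comparing powers of $e^t-1$ in \eqref{volequal} gives
\[
\MA(h)=dd^cu\wedge(dd^ch)^{m-1}=dV .
\]
By Theorem \ref{ding}, $h=r^2\circ\Psi$, and $\E(\log h)=0$ because $|\{h<1\}|=1$. On $\CC$, the trace of $dd^cu$ with respect to the K\"ahler metric $dd^ch$ is $m$. So $u$ is smooth there. The determinant is $1$, so the arithmetic-geometric mean inequality forces $dd^cu=dd^ch$. Finally, $p=u-h$ is pluriharmonic, and $\psi_\tau=p+\tau\log h+\tau-\tau\log\tau$ near $o$. Hence $\W_0=\E(\log h)=0$.
\end{proof}

\subsection{The Bound Coming from $o$}\label{secapex}
We have no modulus of continuity for $u$ at $o$, so we cannot take a tangent cone there. Instead we follow the ray as $t\to\infty$.

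\begin{prop}\label{nonpos}
A controlled solution satisfies $\gamma\leq0$. In particular $\W\leq0$.
\end{prop}

\begin{proof}
Fix $\sigma$ and write $\nu^t=\nu_\sigma[u_t]\leq e^{mt}dV$. On the support of $\nu^t$ we have $u_t\geq ce^tr^2-C$. This follows from \eqref{raybounds}, since in type (II) the supports lie in a fixed ball. For $0<\tau<\sigma$ put $\rho_t=\hat\psi_\tau\circ\Phi_{-t}+t$. As $u_t\geq\psi_\tau+t\tau$, a change of variables gives, for every real $a$,
\[
\nu^t\{u_t<a\}\leq\big|\{\rho_t<a/\tau\}\cap\{cr^2<a+C\}\big| .
\]
Every sequence $t\to\infty$ has a subsequence along which $\rho_t$ converges in $L^1_{\rm loc}$ to a homogeneous $\rho$. Then $\limsup\rho_t\leq\rho$ everywhere. With $T=(dd^c\rho)^{m-1}$, \eqref{concave} and Fatou's lemma give
\[
\E(\hat\psi_\tau)-\E(\rho)\leq\pair{\hat\psi_\tau-\rho,T}=\lim\int(\rho_t-\rho)\,d\mathfrak m_0^T\leq0 .
\]
By Theorem \ref{ding} it follows that
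\[
\limsup_{t\to\infty}\nu^t\{u_t<a\}\leq e^{m(a-E_u(\tau))/\tau}.
\]
So the quantile $Q_t(\tau)=\sup\{a:\nu^t\{u_t<a\}\leq\tau^m\}$ satisfies $\liminf_tQ_t(\tau)\geq E_u(\tau)+\tau\log\tau$. It is also bounded below. By \eqref{S2} and Lemma \ref{ray},
\[
\int_0^\sigma Q_t\,d\tau^m=\int u_t\,d\nu^t\leq\int_0^\sigma(E_u-\tau E_u')\,d\tau^m .
\]
Since $\gamma'=E_u'+\log\tau$, Fatou's lemma gives $\int_0^\sigma\tau^m\gamma'\,d\tau\leq0$. Equivalently, $\gamma(\sigma)\leq\bar\gamma(\sigma):=\sigma^{-m}\int_0^\sigma\gamma\,d\tau^m$. This holds for every $\sigma$, so $\bar\gamma$ is nonincreasing. As $\bar\gamma(0+)=0$, we get $\gamma\leq\bar\gamma\leq0$.
\end{proof}

\subsection{The Limit at $\infty$ and Proof of the Liouville Theorem}\label{secinf}

\begin{proof}[Proof of Theorem \ref{thmMA}]
Let $u$ be a controlled solution, normalized as above. By \eqref{Ebounds} and Proposition \ref{nonpos}, $\tau\log c-C\leq\gamma(\tau)\leq0$. So $\W$ decreases to a finite limit $\W_\infty$. The solutions $u^j=e^{-j}u\circ\Phi_j$ satisfy
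\begin{equation}\label{scaling}
E_{u^j}(\tau)=e^{-j}\gamma(e^j\tau)+\tau-\tau\log\tau .
\end{equation}
In type (II) we add to $u^j$ a pluriharmonic function vanishing at $o$, so that $|u^j|\leq C(1+r^2)^2$ uniformly in $j$. This is possible by Lemma \ref{ddbar} and does not affect \eqref{scaling}. Along a subsequence, $u^j$ converges in $L^1_{\rm loc}$ to a controlled function $u^\infty$, and $(\sup_{k\geq j}u^k)^*$ decreases to $u^\infty$. We claim that
\begin{equation}\label{below}
u^j\geq u^\infty-o(1)\quad\text{locally uniformly.}
\end{equation}
In type (II) the functions $Cr^2-u^j$ are psh as well. So $u^\infty$ is continuous, and the claim is Hartogs' lemma. In type (I), given $R$ and $\delta$, Lemma \ref{approx} provides a psh function $U'\leq u^\infty$ of logarithmic growth with $U'\geq u^\infty-\delta$ on $B_R$. The sets $\{u^j<U'-\delta\}$ lie in a fixed ball, and their volumes tend to $0$. Lemma \ref{barrier}(i) now gives \eqref{below}.

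It follows that $u^j\to u^\infty$ in capacity, so $u^\infty$ is a controlled solution. Apply \eqref{S1} to the tame functions $u^j+\eps r^2$ and $u^\infty+\eps r^2$, in both orders. The measures involved have mass $\sigma^m$ and are supported in $\{\eps r^2\leq\sigma\}$. Using \eqref{below} for one order and Fatou's lemma for the other, we get
\[
\int_0^\sigma\big(E_{u^j+\eps r^2}-E_{u^\infty+\eps r^2}\big)\,d\tau^m\longrightarrow0 .
\]
By \eqref{perturb}, which is uniform in $j$, the same holds for $\eps=0$. The functions $E_{u^j}$ are concave and uniformly bounded on bounded intervals, and $\sigma$ is arbitrary. Hence $E_{u^j}\to E_{u^\infty}$ pointwise.

By \eqref{scaling} and the bounds on $\gamma$, we have $E_{u^\infty}(0+)=0$, and the function $\W$ of $u^\infty$ is the constant $\W_\infty$. Theorem \ref{mono}, applied to $u^\infty$, gives $\W_\infty=0$. For $u$ itself we now have $0=\W_\infty\leq\W\leq0$. So $\W$ is constant, and Theorem \ref{mono} completes the proof.
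\end{proof}

\appendix

\section{Barriers, Approximation and Potentials}\label{appA}

The Zariski closure of $\{\Phi_t\}$ is a torus. It contains a subgroup $\C^*$ with positive weights, which grades $\C[X]$. Let $\overline X=\operatorname{Proj}\C[X][z_0]$ with $\deg z_0=1$, and let $Y\to\overline X$ be a log resolution. A multiple of the divisor $\{z_0=0\}$ is very ample. Its sections give a function $\ell=\log(1+\sum|f_i|^2)$ on $X$, such that $\theta=dd^c\ell$ extends to a smooth semipositive big form on $Y$. The function $1+\ell$ is comparable to $\log(2+r)$.

The form $\Omega$ has no zeros on $X_{\rm reg}$. It is unique up to a scalar, so it is homogeneous under $\C^*$. Its weight is positive because $dV$ is locally finite. Hence it has a pole along $\{z_0=0\}$. So \emph{every zero divisor of $\Omega$ on $Y$ is exceptional over $\overline X$}.

The first lemma is a form of Ko\l odziej's estimate. The subsolution argument is borrowed from Guedj-Lu \cite{GL}.

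\begin{lemma}\label{barrier}
For every $R$ there is a constant $C_R$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Let $v,\psi$ be locally bounded and psh, with $\MA(v)\leq\Lambda\,dV$ and $A=\{v<\psi\}\subset B_R$. Then $\psi-v\leq C_R\Lambda^{1/m}|A|^{1/2m}$.
\item Let $\omega$ be K\"ahler on $\CC$ with $\omega^m\leq\Lambda\,dV$. Let $f\in C^\infty(\CC)$ be bounded above, with $\tr_\omega dd^cf\geq-1$ and $A=\{f>0\}\subset B_R$. Then $f\leq C_R\Lambda^{1/m}|A|^{1/2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|A|=0$, then $A$ is empty. Otherwise, the function $|A|^{-1/2}\one_A+\one_{B_R}$ is bounded in $L^2(dV)$ independently of $A$. By the klt condition and H\"older's inequality, its product with $dV$ has density bounded in $L^p(Y)$ for some $p>1$. By \cite{EGZ}, the normalization of this measure is the Monge-Amp\`ere measure of a uniformly bounded $\theta$-psh function. After rescaling we get a psh function $\phi$ on $X$ with
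\[
\MA(\phi)\geq\Lambda\one_AdV,\qquad-C_R\Lambda^{1/m}|A|^{1/2m}\leq\phi\leq0\quad\text{on }B_{R+1}.
\]
In (i), the set $A'=B_{R+1}\cap\{v<\psi+\phi+\eps(r^2-(R+1)^2)\}$ lies in $A$. The comparison principle gives $(\Lambda+\eps^m)|A'|\leq\Lambda|A'|$, so $A'$ is empty.

In (ii), $\MA(\phi)\geq\omega^m$ implies $\tr_\omega dd^c\phi\geq m$ on $A$. Take $\chi$ as in the proof of Proposition \ref{Fconst}, normalized to be negative on $B_{R+1}$. Then $f+\phi+\eps\chi$ is subharmonic on $A$, and it is nonpositive by the maximum principle. In both cases let $\eps\to0$.
\end{proof}

\begin{lemma}\label{approx}
Let $\kappa=(1+r^2)^p$ with $p>0$, and let $U$ be psh with $c\kappa-C\leq U\leq C\kappa$. For all $R,\delta>0$ there is a locally bounded psh function $U'\leq U$ with $U'\leq C'\log(2+r)$ on $X$ and $U'\geq U-\delta$ on $B_R$. Moreover, $U'(x)$ is a convex nondecreasing function of $U(x)$, which depends only on $x$ and the constants. In particular the construction applies to segments and their endpoints simultaneously.
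\end{lemma}

\begin{proof}
Add a constant so that $c\kappa\leq U\leq C\kappa$. For $L\geq1$ put $k_L=C_1L^{2p}\log(r/L)$, with $C_1$ so large that $k_L>C\kappa$ on $\{r=2L\}$. Let $U_L$ equal $\max(U,k_L)$ on $B_{2L}$ and $k_L$ elsewhere. This function is psh and equals $U$ on $B_L$. There are constants $C_2,C_3>1$, independent of $L$, such that $U_L\leq C_2U$ on $X$ and $U_L\leq U$ outside $B_{C_3L}$. Take $L_j=C_3^j(R+1)$. At each point at most one of the $U_{L_j}$ exceeds $U$. Hence $U'=(n+C_2)^{-1}\sum_{j=1}^nU_{L_j}$ has the required properties for large $n$.
\end{proof}

\begin{lemma}\label{ddbar}
Let $\omega$ be a closed $(1,1)$-current on $\CC$ with $0\leq\omega\leq A\omega_\CC$. Then $\omega=dd^cu$ for a psh function $u$ on $X$ with $|u|\leq C(1+r^2)^2$, where $C=C(X,A)$.
\end{lemma}

\begin{proof}
Let $Z$ generate the real flow $\Phi_t$. The form $\alpha=\int_{-\infty}^0\Phi_t^*(\iota_Z\omega)\,dt$ satisfies $|\alpha|\leq Cr$ and $d\alpha=\omega$, so $\bar\partial\alpha^{0,1}=0$. The metric $\omega_\CC$ is Ricci-flat, and $dd^c\log(1+r^2)\geq(1+r^2)^{-2}\omega_\CC$. Apply the $L^2$ estimate \cite[Chapter VIII]{Dem} on an affine open subset of $\CC$, and extend the solution across the complement. This gives $f$ on $\CC$ with
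\[
\bar\partial f=\alpha^{0,1},\qquad\int|f|^2(1+r^2)^{-m-4}dV\leq C\int r^2(1+r^2)^{-m-2}dV<\infty .
\]
A constant multiple $u$ of $\operatorname{Im}f$ satisfies $dd^cu=\omega$. Both $u$ and $Ar^2-u$ extend to psh functions on $X$. Apply the inequality $\sup_{B_1}v\leq C\int_{B_2}|v|\,dV$ for psh $v$ to their pullbacks by $\Phi_t$. This gives the stated bound.
\end{proof}

\section{The Quadratic Upper Bound}

For $X=\C^m$ the following result is proved in \cite{HS}.

\begin{prop}\label{upper}
Let $u$ be psh on $X$ with $u\geq cr^2-C$ and $\MA(u)\leq\Lambda\,dV$. Then $u\leq C'(1+r^2)$.
\end{prop}

\begin{proof}
Normalize $u$ so that $u\geq r^2$. For large $t$ the function $v=e^{-t}u\circ\Phi_t$ satisfies $v\geq r^2$, $v(o)\leq\frac12$ and $\MA(v)\leq\Lambda\,dV$. It suffices to find $n=n(X,\Lambda)$ such that these conditions imply $v\leq2^n+1$ on $B_1$.

By Lemma \ref{barrier}(i) with $\psi=1$, we have $|\{v<1\}|>c_0>0$. Put $D_k=\{v<2^k\}\subset\{r^2<2^k\}$. Approximating from above \cite{FN}, we may assume that $v$ is continuous. We retain $v\geq r^2$, the volume bound just obtained, and $\int_{D_k}\MA(v)\leq C2^{km}$ for $k\leq n$.

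\emph{Step 1: a Gr\"otzsch-type inequality.} For $1\leq k\leq n$, let $U_k$ be the relative extremal function of $\{v\leq1\}$ in $D_k$, with values in $[-1,0]$. Let
\[
c_k=\int\MA(U_k)=\int(-U_k)\MA(U_k).
\]
Since $v-2\leq U_1$, we have $c_1\leq C$. For $0<\delta<1$, let $\phi$ be the largest psh function on $D_{k+1}$ with
\[
\phi\leq\delta(2^{-k}v-2)\ \text{ on }D_{k+1},\qquad\phi\leq(1-\delta)U_k-\delta\ \text{ on }D_k .
\]
Then $\phi$ has zero boundary values and $\phi\leq U_{k+1}$. Monotonicity of the energy, (P1) and (P2) give
\[
c_{k+1}\leq\int(-\phi)\MA(\phi)\leq(1-\delta)c_k+C\delta^{m+1}.
\]
Taking $\delta=(m+1)/k$ for $k>m+1$, we get $c_k\leq Ck^{-m}$ by induction.

\emph{Step 2: a test function of small energy.} Let $\pi\colon X\to\C^m$ be a finite morphism, \'etale outside a hypersurface $H\subset\C^m$. Put $\ell_0=\eps_0\log(1+|\pi|^2)$, with $\eps_0$ independent of $n$ and so small that $\ell_0\leq n/4$ on $D_n$. The function $V=n(1+U_n)$ has total Monge-Amp\`ere mass at most $C$. The set $\{V<\ell_0+n/2\}$ is relatively compact in $D_n$, so the comparison principle gives
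\[
\int_{\{V<n/2\}}dd^cV\wedge(dd^c\ell_0)^{m-1}\leq C .
\]
Let $F=\min(2V/n,1)$, extended by $1$ outside $D_n$. Integration by parts yields
\[
\int dF\wedge d^cF\wedge(dd^c\ell_0)^{m-1}=\frac2n\int(1-F)\,dd^cV\wedge(dd^c\ell_0)^{m-1}\leq\frac Cn .
\]
Now $0\leq F\leq1$, and $F$ vanishes on a subset of $B_1$ of volume $c_0$. The Poincar\'e inequality on compact subdomains of the connected manifold $X\setminus\pi^{-1}(H)$ shows that $F\to0$ in $L^1_{\rm loc}$ as $n\to\infty$, uniformly in $v$.

\emph{Step 3: slicing.} We argue as in Sibony-Wong \cite{SW}. Let $\tilde F$ be the sum of $F$ over the fibres of $\pi$, and let $\tilde v$ be the maximum of $v$ over them. Then $\tilde v$ is continuous and psh on $\C^m$, and $\tilde F\geq1$ wherever $\tilde v\geq2^n$. Fix $L$. On the shell $\{L<|z|<2L\}$, the integral of $\tilde F+|\nabla\tilde F|$ tends to $0$ as $n\to\infty$, and almost every circle $\{e^{i\vartheta}z\}$ misses $H$. So for large $n$ and at least half of the points $z$ of the shell, $\tilde F<1$ almost everywhere on the circle through $z$. For these points, $M(z):=\max_{|\zeta|\leq1}\tilde v(\zeta z)\leq2^n$.

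The domain $\{M<2^n+1\}$ is balanced and pseudoconvex, so the logarithm of its Minkowski functional $\mathfrak h$ is psh. Thus $\log(\mathfrak h(z)/|z|)$ is psh with respect to the Fubini-Study form on $\mathbb P^{m-1}$. It is at most $-\log L$ on a set of at least half measure. By compactness of such functions, it is at most $C_m-\log L$ everywhere. Hence $\tilde v<2^n+1$ on $\{|z|<e^{-C_m}L\}$. It remains to choose $L$ so that this ball contains $\pi(B_1)$.
\end{proof}

\section{Volume Forms along Geodesic Segments}

The proof below adapts the proof of convexity of the K-energy by Berman-Berndtsson \cite{BB}. A similar perturbation on a resolution is used for the K-energy in \cite{LTW}.

\begin{prop}\label{density}
Let $n\geq 1$ be an integer and $\lambda\geq0$. Let $v_0,v_S,\Theta$ be psh functions on $X$ that differ from $n\ell$ by bounded amounts, and suppose that $\MA(v_0)$ and $\MA(v_S)$ have compact support. Let $(v_t)$ be the segment from $v_0$ to $v_S$. If
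\[
\MA(v_t)\leq e^{mt+\lambda(v_t-\Theta)}dV
\]
holds for $t=0$ and $t=S$, then it holds for all $t\in[0,S]$.
\end{prop}

\begin{proof}
We work on $Y$. The normalization of $dV$ plays no role, so we may take $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\omega_\eps=n\theta+\eps\omega_Y$, where $\omega_Y$ is a Hodge form and $\eps>0$ is rational. Put $\vartheta=\Theta-n\ell$. For a bounded $\omega_\eps$-psh function $\phi$ with absolutely continuous Monge-Amp\`ere measure, set
\[
\omega_\phi=\omega_\eps+dd^c\phi,\qquad dV_{t,\phi}=e^{mt+\lambda(\phi-\vartheta)}dV,\qquad H_t(\phi)=\int_Y\log^+\Big(\frac{\omega_\phi^m}{dV_{t,\phi}}\Big)\,\omega_\phi^m .
\]
Let $Z$ be $1/l$ times the zero divisor of $\Omega$ on $Y$. It is exceptional, so $Z\cdot\omega_\eps^{m-1}=O(\eps)$.

\emph{Step 1: smooth endpoints.} Let $(\phi_t)$ be the weak geodesic between smooth K\"ahler potentials for $\omega_\eps$ with $|\phi_0|,|\phi_S|\leq M$. We claim that
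\begin{equation}\label{Hbound}
H_t(\phi_t)\leq\max\big(H_0(\phi_0),H_S(\phi_S)\big)+2mM\,Z\cdot\omega_\eps^{m-1}.
\end{equation}
Let $U$ be a local potential of $\omega_\eps+dd^c\phi_{\re\zeta}$ in $(\zeta,x)$. By \cite{Ch}, $dd^cU$ has bounded coefficients and $(dd^cU)^{m+1}=0$. Let $L$ be a $\mathbb Q$-line bundle with curvature $\omega_\eps$. For sufficiently divisible $k$, let $\beta_{k,t}$ be $m!/k^m$ times the Bergman measure of $H^0(Y,K_Y+kL)$ for the weight $k\phi_t$. We use two known facts.
\begin{itemize}
\item In local coordinates, $\log\beta_{k,\re\zeta}+kU$ is psh in $(\zeta,x)$ \cite{BP}.
\item The densities of the $\beta_{k,t}$ are uniformly bounded, and $\beta_{k,t}\to\omega_{\phi_t}^m$ in total variation for each $t$ \cite[Section 2]{BB}. (The global statement follows from the local one by the extremal property of Bergman kernels and Riemann-Roch.)
\end{itemize}
Locally $dV$ has density $e^{q-p}$, where $p,q$ are psh and $dd^cq=[Z]$. The function $G_k=\log^+(\beta_{k,t}/dV_{t,\phi_t})$ satisfies
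\[
G_k+q=\max\big(\log\beta_{k,t}+p-mt+\lambda(\vartheta-\phi_t),\ q\big).
\]
So $G_k+q+(k+\lambda)U$ is psh. Since $(dd^cU)^{m+1}=0$, it follows that
\begin{equation}\label{positive}
dd^c\big((G_k+q)(dd^cU)^m\big)\geq0 .
\end{equation}

Write $[Z]=\eta+dd^c\log|s|^2$ with $\eta$ smooth, so that $dd^c(q-\log|s|^2)=\eta$. Put
\[
J_\eta(\phi)=\sum_{j=0}^{m-1}\int_Y\phi\,\eta\wedge\omega_\phi^j\wedge\omega_\eps^{m-1-j},
\]
and define $J_{[Z]}$ in the same way. The pushforward of $\eta\wedge(dd^cU)^m$ to the $\zeta$-plane is $dd^cJ_\eta(\phi_{\re\zeta})$. Integration by parts gives $\int\log|s|^2\omega_\phi^m+J_\eta(\phi)=J_{[Z]}(\phi)+\text{const}$. Pushing \eqref{positive} forward therefore shows that
\[
t\longmapsto\int_YG_k\,\omega_{\phi_t}^m+J_{[Z]}(\phi_t)
\]
is convex in the sense of distributions. This function is continuous on $[0,S]$. Indeed, $G_k$ depends continuously on $t$ in $L^1(Y)$, and $\omega_{\phi_t}^m$ is weakly continuous with bounded density. So the function is bounded by its values at the endpoints. We have $|J_{[Z]}(\phi_t)|\leq mM\,Z\cdot\omega_\eps^{m-1}$ and $0\leq G_k\leq C-\log|s|^2$. Letting $k\to\infty$ proves \eqref{Hbound} by dominated convergence.

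Since $x-1\leq x\log^+x$, every $f\in C_c(X)$ with $0\leq f\leq1$ therefore satisfies
\begin{equation}\label{tested}
\int f\,\omega_{\phi_t}^m\leq\int f\,dV_{t,\phi_t}+\max\big(H_0(\phi_0),H_S(\phi_S)\big)+CM\eps .
\end{equation}

\emph{Step 2: approximation.} Put $\varphi_t=v_t-n\ell$. For $i=0,S$, the measure $\MA(v_i)$ has density in $L^{p_0}(Y)$ for some $p_0>1$. By \cite{EGZ} there is a bounded solution of
\[
(\omega_\eps+dd^c\phi_i^\eps)^m=e^{\phi_i^\eps-\varphi_i}\MA(v_i).
\]
By the comparison principle and uniqueness, $\phi_i^\eps$ decreases to $\varphi_i$ as $\eps\downarrow0$. The hypothesis gives
\[
H_i(\phi_i^\eps)\leq\int(\phi_i^\eps-\varphi_i)\,e^{\phi_i^\eps-\varphi_i}\MA(v_i)\longrightarrow0 .
\]
For fixed $\eps$, approximate the density of $(\omega_\eps+dd^c\phi^\eps_i)^m$ in $L^{p_0}$ by smooth positive densities of the same mass. By Yau's theorem and Ko\l odziej's stability theorem \cite{Ko}, the corresponding smooth potentials, suitably normalized, converge uniformly to $\phi_i^\eps$. The geodesics joining them converge uniformly as well, and the values of $H_i$ converge by uniform integrability. So \eqref{tested} holds for the geodesic $\phi_t^\eps$ from $\phi_0^\eps$ to $\phi_S^\eps$, with $M$ independent of $\eps$. As $\eps\downarrow0$ these geodesics decrease to $\varphi_t$, and \eqref{tested} becomes the assertion.
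\end{proof}

\end{document}
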